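\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\bR{\mathbb{R}} \def\bX{\mathbb{X}} \def\fR{\mathfrak{R}}
\def\fg{\mathfrak{g}} \def\cA{\mathcal{A}} \def\cB{\mathcal{B}}
\def\cE{\mathcal{E}} \def\cF{\mathcal{F}} \def\cS{\mathcal{S}}
\def\cT{\mathcal{T}} \def\cV{\mathcal{V}} \def\cW{\mathcal{W}}
\def\dist{\operatorname{dist}} \def\eps{\varepsilon}
\def\mv{\rightsquigarrow}

\begin{document}

\title[Support theorem for systems of SPDEs]{Support theorem for systems of
semilinear SPDEs with infinite dimensional noise in the whole space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{SPDE, support theorem, space-time white noise, degenerate noise,
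Wong-Zakai approximation, invariant convex sets}
\subjclass[2020]{60H15, 35R60}

\begin{abstract}
We consider parabolic systems $du=[Lu+f(u)]\,dt+g(u)\,dW$ in $\bR^d$. The
coefficients are bounded and Lipschitz, and the matrix $g$ may degenerate in
an arbitrary way. The noise $W$ has infinite pointwise variance, as
space-time white noise does. We determine the support of the law of $u$. It
consists of the limits of deterministic solutions subjected to arbitrary
small impulses $u\mapsto u+g(u)a$, and it does not depend on the covariance
of $W$. The support is full whenever $g$ is tangent to no piece of a proper
affine subspace, so a single noise can be enough for any number of
components. The proof combines a Wong-Zakai type theorem, in which two
correction terms cancel, with a lemma on the faces of convex sets.
\end{abstract}

\maketitle

\section{Introduction}

D.W. Stroock and S.R.S. Varadhan \cite{SV} showed that, for smooth $b$ and
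$\sigma^k$, the support of the solution of the It\^o equation
$dx=b(x)\,dt+\sum_k\sigma^k(x)\,dw^k$ is the closure of the set of solutions
of the control system
\[
\dot z=b(z)-\tfrac12\sum_k (D_{\sigma^k}\sigma^k)(z)+\sum_k\sigma^k(z)h^k(t).
\]
Here $D_UV=(DV)U$ is the derivative of the vector field $V$ along $U$.
V. Mackevi\v cius \cite{M} derived both inclusions from a Wong-Zakai type
theorem and Girsanov's theorem (see also \cite{MS}). His method was carried
over to SPDEs with finite dimensional noise by I. Gy\"ongy \cite{G} and by
T. Yastrzhembskiy \cite{Y1}, whose paper is our starting point. Equations in
Hilbert spaces are treated in \cite{N}.

When the noise depends on the space variable, the correction term is
multiplied by the pointwise variance of the noise. For space-time white noise
this factor is infinite, and Wong-Zakai approximations have to be renormalized
\cite{HP}. For a single equation the correction $gDg$ is a multiple of $g$ and
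can be absorbed into the control. Accordingly, the support is described by the
controlled equation with no correction at all; see \cite{BMS}, \cite{CWM} for
an interval and \cite{Y2} for the real line. For a system the correction need
not lie in the range of $g$. Then this description is false, and no fixed
multiple of the correction repairs it (Remark \ref{ex}).

In this article we find the support for the system
\begin{equation}\label{eq}
du(t,x)=[Lu(t,x)+f(u(t,x))]\,dt+g(u(t,x))\,dW(t,x),\quad u(0,x)=u_0(x).
\end{equation}
Here $x\in\bR^d$, $u$ takes values in $\bR^n$,
$Lu=(\kappa_1\Delta u^1,\dots,\kappa_n\Delta u^n)$ with constants
$\kappa_i>0$, and $g$ is an $n\times m$ matrix with columns $g^k$. The noise
is white in time and has infinite pointwise variance. We assume that $f$ and
$g$ are bounded and Lipschitz, and we impose no rank condition on $g$.

The answer contains no derivatives of $g$ and is the same for all such noises
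(Theorem \ref{main}). It is governed by the affine subspaces tangent to $g$,
which take over the role that Lie brackets play for diffusions. This leads to
a criterion for full support and to a characterization of invariant convex
sets. For smooth $g$ the support is described by a control system in which all
the iterated derivatives $D_UV$ of the fields $g^k$ are controlled directions
(Theorem \ref{smooth}).

The closest earlier result is due to M. Hairer and P. Sch\"onbauer \cite{HS}.
Using regularity structures, they treat a large class of singular SPDEs on the
torus, systems included. The support is the closure of a set of controlled
solutions whose renormalization constants run through a coset of a certain
group. A free renormalization constant had appeared before in the support
theorem of K. Chouk and P.K. Friz \cite{CF}. The equations in \cite{HS} are
much more general in form than \eqref{eq}, but the nonlinearities must be
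smooth for the controlled equation even to be written down. Here they are only
Lipschitz, the domain is the whole space, and the noise needs no scaling
property. To our knowledge, the independence of the support from the
covariance and Corollaries \ref{full} and \ref{inv} are new for smooth systems
as well. We work with a weighted uniform norm and make no claim about H\"older
norms.

The proof has three parts. First, in the spirit of \cite{M}, we remove a part
$W_1$ of the noise by a control and insert another noise $W_2$ with the same
pointwise variance. The two correction terms cancel by a symmetry, so they
never have to be defined. Since the variance of $W$ is infinite, it follows
that the support contains the solutions of equations with finite dimensional
noise of any strength. Second, such equations allow us to run the diffusion
$dX=g(X)\,dw$ at each point $x$ in an arbitrarily short time. They also allow
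us to form convex combinations, by oscillating in $x$ as in the classical
relaxation of controls. The values reached in this way form a convex set that
is invariant under the diffusion. Third, we show that every such set is
\emph{exactly} invariant under small Euler steps.

\section{Statement of the main results}

\textit{Basic notations and definitions.}
Fix $T>0$ and put $\langle x\rangle=(1+|x|^2)^{1/2}$. Let $\bX$ be the Banach
space of continuous vector-valued functions $v$ on $\bR^d$ such that
$v(x)/\langle x\rangle\to0$ at infinity, with the norm
$\|v\|=\sup_x|v(x)|/\langle x\rangle$. We set $\cV(T)=C([0,T],\bX)$. A
\emph{broken path} is a right-continuous map $[0,T]\to\bX$ with left limits
and finitely many jumps. For such paths,
$\dist(\phi,\psi)=\sup_t\|\phi(t)-\psi(t)\|$. The semigroup $S_t=e^{tL}$ is
strongly continuous on $\bX$.

By $\|\cdot\|_q$ we denote the norm of $L_q(\Omega)$, and by $N$ a constant
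that may change from line to line. The time-one map of a vector field $V$ on
$\bR^n$ is $\exp(V)$. For $a\in\bR^m$ we write $ga=\sum_ka^kg^k$. A
\emph{face} of a convex set $K$ is a convex subset that contains every segment
of $K$ whose relative interior it meets. We say that $g$ is \emph{tangent to
the faces} of $K$ if, for each $y\in K$, the range of $g(y)$ is parallel to
the smallest face containing $y$.

The components $W^1,\dots,W^m$ of $W$ are independent centered Gaussian
noises, white in time, with spatial covariance
$R(x)=\int e^{i\xi\cdot x}\mu(d\xi)$. We call $\mu$ the spectral measure.

A \emph{regular noise} is an $\bR^m$-valued field
$Y(t,x)=\int_0^t\Psi(s,x)\,dw(s)$. Here $w$ is a sequence of independent
Wiener processes, $\Psi$ is a bounded predictable field of operators
$l_2\to\bR^m$, and, for some $\gamma>0$ and all $q\ge2$,
\[
\|\Psi(s,x)-\Psi(s,x')\|_q\le N_q|x-x'|^\gamma .
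\]
By Kolmogorov's theorem, $Y\in\cV(T)$ a.s. A Gaussian noise whose spectral
measure has finite mass $M$ and finite second moment is regular, with
$\Psi\Psi^*=MI$.

\smallskip
\textit{Assumptions.}

$(A1)$ The functions $f$ and $g$ are bounded and Lipschitz. Their bounds and
Lipschitz constants (in the operator norm for $g$) are at most
$\Lambda\geq1$. The function $u_0$ is nonrandom, bounded and H\"older
continuous.

$(A2)$ $R$ and $\mu$ are nonnegative tempered measures,
$\operatorname{supp}\mu=\bR^d$, and
$\int\langle\xi\rangle^{2\gamma_0-2}\mu(d\xi)<\infty$ for some
$\gamma_0\in(0,1)$.

$(A3)$ $\mu(\bR^d)=\infty$.

\begin{remark}
$(A2)$ and $(A3)$ hold for space-time white noise if $d=1$, and for
$R(x)=|x|^{-\beta}$ if $0<\beta<2\wedge d$. Under $(A1)$ and $(A2)$, equation
\eqref{eq} has a unique mild solution $u$, and $u\in\cV(T)$ a.s.\ (see
\cite{D}, \cite{SS} and Lemma \ref{std}). We denote by $\cS$ the support of
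the law of $u$ in $\cV(T)$.
\end{remark}

\textit{Statement of the main results.}

\begin{definition}
For $\delta>0$, let $\fR_\delta$ be the set of broken paths $\psi$ with
$\psi(0)=u_0$ that solve
\begin{equation}\label{det}
\partial_t\psi=L\psi+f(\psi)
\end{equation}
between finitely many times $0<t_1<\dots<t_l\le T$, and satisfy
\[
\psi(t_j,x)=\psi(t_j-,x)+g(\psi(t_j-,x))\,a_j(x)
\]
with some continuous functions $a_j:\bR^d\to\bR^m$ such that
$\sup|a_j|\le\delta$.
\end{definition}

There is no restriction on the number of impulses or on their quadratic
variation $\sum_j a_j\otimes a_j$. Here is the support theorem.

\begin{theorem}\label{main}
Assume $(A1)$--$(A3)$. Then
\[
\cS=\{z\in\cV(T):\ \lim_{\delta\downarrow0}\dist(z,\fR_\delta)=0\}.
\]
In particular, $\cS$ does not depend on $\mu$. Moreover, there are constants
$\delta_0,N>0$, depending only on $n$ and $\Lambda$, such that
$\dist(\psi,\cS)\le N\delta$ for all $\delta\le\delta_0$ and
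$\psi\in\fR_\delta$.
\end{theorem}

\begin{theorem}\label{smooth}
Assume $(A1)$--$(A3)$, and let $g$ have bounded derivatives of all orders. Let
$\fg$ be the smallest linear space of vector fields that contains
$g^1,\dots,g^m$ and is closed under $(U,V)\mapsto D_UV$. Let $\fR$ be the set
of solutions of
\begin{equation}\label{ctrl}
\partial_tz=Lz+f(z)+\sum_ih_i(t,x)V_i(z),\quad z(0)=u_0,
\end{equation}
where the sum is finite, $V_i\in\fg$, and the $h_i$ are bounded, continuous in
$x$ and piecewise constant in $t$. Then $\cS$ is the closure of $\fR$ in
$\cV(T)$.
\end{theorem}

In the next two statements $g$ is again only Lipschitz.

\begin{corollary}\label{full}
Assume $(A1)$--$(A3)$. Suppose that there are no point $y\in\bR^n$ and linear
subspace $H\ne\bR^n$ such that the range of $g(y')$ lies in $H$ for all
$y'\in y+H$ close to $y$. Then $\cS=\{z\in\cV(T):z(0)=u_0\}$.
\end{corollary}

\begin{corollary}\label{inv}
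Assume $(A1)$--$(A3)$ and $\kappa_1=\dots=\kappa_n$. For a closed convex set
$K\subset\bR^n$ the following are equivalent:

$(i)$ $u$ is a.s.\ $K$-valued for every $K$-valued $u_0$;

$(ii)$ $K$ is forward invariant for $\dot y=f(y)$, and $g$ is tangent to the
faces of $K$.
\end{corollary}

This is a counterpart of Weinberger's theorem \cite{W} for rough noise. For
example, if $n\ge2$, a ball can be invariant only if $g$ vanishes on its
boundary.

\begin{remark}\label{ex}
Let $m=1$ and $g(y)=(1,\sin y^1,\dots,\sin((n-1)y^1))$. If $H$ is as in
Corollary \ref{full}, it contains $g(y+sg(y))$ for all small $s$, and these
vectors span $\bR^n$. Thus, one noise gives full support to all $n$
components.

Now take $n=2$, $L=\Delta$, $f=0$, $u_0=0$, and fix $\lambda\in\bR$. If
$\partial_tz=\Delta z+g(z)h+\lambda(D_gg)(z)$, then
\[
(\partial_t-\Delta)(z^2+\cos z^1)=(|\nabla z^1|^2+\lambda)\cos z^1
\ge-|\lambda|\quad\text{where } |z^1|\le1 .
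\]
Let $\zeta\in C_0^\infty$ satisfy $\zeta(0)>|\lambda|$. By the minimum
principle, the path $(0,-t\zeta(x))$ is not a limit of such $z$, although it
belongs to $\cS$. Hence no Stroock-Varadhan formula with a fixed correction is
valid for systems. For a smooth noise with $\mu(\bR^d)=M<\infty$, It\^o's
formula gives the same inequality for $u$, with $\lambda=-M/2$. So $(A3)$
cannot be dropped.
\end{remark}

The proofs rely on the following Wong-Zakai type theorem. For $\tau=T/l$ we
write $t_j=j\tau$ and $\Delta_jY=Y(t_j)-Y(t_{j-1})$.

\begin{theorem}\label{swap}
Assume $(A1)$, $(A2)$. Let $W=W_0+W_1$ be a sum of independent Gaussian
noises, where the spectral measure of $W_1$ has finite mass $M$ and finite
second moment. Let $W_2$ be a regular noise with $\Psi\Psi^*=MI$, independent
of $(W_0,W_1)$. Let $u_\tau$ start from $u_0$, solve \eqref{eq} on each
interval $[t_{j-1},t_j)$, and jump according to
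\[
u_\tau(t_j,x)=\exp\big(g\,\Delta_j(W_2-W_1)(x)\big)\,u_\tau(t_j-,x).
\]
Let $\hat u$ solve \eqref{eq} with $W_0+W_2$ in place of $W$. Then
$\dist(u_\tau,\hat u)\to0$ in probability as $\tau\to0$, and $\hat u\in\cS$
a.s.
\end{theorem}

\section{Auxiliary results}

Along with \eqref{eq} we use the equations with finite dimensional noise
\begin{equation}\label{fd}
dv=[Lv+f(v)]\,dt+\varphi(t,x,v)\,g(v)\,dw(t).
\end{equation}
Here $w$ is an $m$-dimensional Wiener process, and $\varphi(t,x,y)$ is a
nonrandom bounded scalar function, Lipschitz in $(x,y)$ and piecewise constant
in $t$. The first lemma collects standard estimates.

\begin{lemma}\label{std}
Consider noises $\cW=W'+Y$, where $W'$ is Gaussian with spectral measure at
most $\mu$, and $Y$ is regular with $|\Psi|$ bounded by a fixed constant. For
a predictable field $F$, let $IF(t)=\int_0^tS_{t-s}F(s)\,d\cW(s)$.

$(i)$ For $q\ge2$,
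\begin{equation}\label{bdg}
\sup_x\|IF(t,x)\|_q^2\le N\int_0^t(t-s)^{\gamma_0-1}\sup_x\|F(s,x)\|_q^2\,ds .
\end{equation}
If $W'=0$, the factor $(t-s)^{\gamma_0-1}$ can be omitted. If $|F|\le\Lambda$,
then the fields $IF$ are H\"older continuous in $(t,x)$ as $L_q(\Omega)$-valued
functions, with an exponent independent of $q$, and their laws are tight in
$\cV(T)$. All of this is uniform in $F$ and $\cW$.

$(ii)$ Let $u_k$ solve \eqref{eq} with such a noise $\cW_k$ and with initial
data $v_k$, where $v_k\to v$ in $\bX$. Suppose that an adapted process
$z\in\cV(T)$ satisfies the mild equation with the noise $\cW_k$ and the initial
data $v$, up to an error that tends to $0$ in $L_2(\Omega)$ at each $(t,x)$.
Then $u_k\to z$ in $\cV(T)$ in probability.

The same holds with $\varphi g$ in place of $g$. In particular, the solutions
of \eqref{eq} and \eqref{fd} are Markov processes in $\bX$ whose laws depend
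continuously on the initial data.
\end{lemma}

\begin{proof}
$(i)$ The quadratic variation of an integral against $W'$ is at most that of
the same integral against $W$. Let $p_t$ be the heat kernel of one component.
Since $R\ge0$, the Burkholder-Davis-Gundy and Minkowski inequalities bound the
square of the $L_q(\Omega)$ norm of that component of $IF(t,x)$ by
\begin{equation}\label{pw}
N\int_0^t\Big(\langle G_s,R*G_s\rangle+\|G_s\|_{L_1}^2\Big)\,ds,
\quad G_s(y)=p_{t-s}(x-y)\|F(s,y)\|_q .
\end{equation}
By $(A2)$, $\langle p_t,R*p_t\rangle\le Nt^{\gamma_0-1}$, which gives
\eqref{bdg}. The same bound, applied to increments of the heat kernel, gives
H\"older continuity (cf.\ \cite{SS}). To get tightness, apply Kolmogorov's
theorem on unit cubes and sum the $q$-th moments with the weight
$\langle x\rangle^{-q/2}$, $q>2d$.

$(ii)$ The function $e(t,x)=\limsup_k\|u_k(t,x)-z(t,x)\|_2$ is bounded. By
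\eqref{pw} and Fatou's lemma,
\[
\sup_xe^2(t,x)\le N\int_0^t(t-s)^{\gamma_0-1}\sup_xe^2(s,x)\,ds .
\]
Hence $e=0$, and it remains to use tightness. The Markov property follows from
uniqueness.
\end{proof}

We consider two classes of equations. The class $\cE_W$ consists of \eqref{eq}
alone, and $\cE_w$ consists of all the equations \eqref{fd}. Both are closed
under time shifts and concatenation in time. A continuous path is
\emph{admissible} for a class if it lies in the support of the solution of
some equation of the class with the same starting point.

\begin{definition}
Let $\cB\subset\bX$. We write $v\mv v'$ \emph{in} $\cB$ if, for every
$\eta>0$, there are an equation of the class and a time $t\in(0,\eta]$ such
that, with positive probability, the solution started from $v$ stays at
distance less than $\eta$ from $\cB$ on $[0,t]$ and ends at distance less than
$\eta$ from $v'$.
\end{definition}

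\begin{lemma}\label{chain}
Fix one of the two classes.

$(i)$ The relation $\mv$ in $\cB$ is transitive, and $\{v':v\mv v'\}$ is
closed.

$(ii)$ Let $\psi$ be a broken path whose continuous pieces are admissible.
Suppose that, at each jump, $\psi(t_j-)\mv\psi(t_j)$ in the ball of radius
$\rho$ centered at $\psi(t_j-)$. Then the distance from $\psi$ to the set of
admissible paths starting at $\psi(0)$ is at most $2\rho$.
\end{lemma}

\begin{proof}
By Lemma \ref{std}, an open set of paths that has positive probability from
$v$ has positive probability from all points near $v$. Given a finite chain of
pieces and jumps, we choose the tolerances backwards, so that each link ends
in the neighborhood required by the next one. By the Markov property the whole
chain has positive probability. This gives transitivity, and closedness is
clear from the definition.

In $(ii)$ we obtain an admissible path that follows the pieces of $\psi$ with
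an arbitrarily small error and delay. Near the time $t_j$, both this path and
$\psi$ are within $\rho$ of $\psi(t_j-)$, up to an arbitrarily small error.
\end{proof}

\begin{lemma}\label{flow}
Let $v,a\in\bX$ take values in $\bR^n$ and $\bR^m$, respectively. For the
class $\cE_W$, we have $v\mv\exp(ga)v$ in the ball of radius $\Lambda\|a\|$
centered at $v$. Here $\exp(ga)$ acts pointwise in $x$.
\end{lemma}

\begin{proof}
The functions $\int e^{i\xi\cdot x}\zeta(\xi)\mu(d\xi)$, where $\zeta$ is
continuous and compactly supported and $\zeta(-\xi)=\overline{\zeta(\xi)}$,
are bounded. They are dense in $\bX$. Indeed, a continuous functional on $\bX$
is a finite measure. If it annihilates them, its Fourier transform vanishes on
$\operatorname{supp}\mu=\bR^d$. The map $a\mapsto\exp(ga)v$ is continuous on
$\bX$, because it is locally uniformly continuous and
$|\exp(ga)v-v|\le\Lambda|a|$. So we may assume that $a$ is of the above form.

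Such an $a$ is a Cameron-Martin direction of the noise. By Girsanov's theorem,
adding the drift $\eps^{-1}g(u)a$ to \eqref{eq} on $[0,\eps]$ replaces the law
of the solution with an equivalent one. For $s\in[0,1]$, the new solution
$\tilde u$ satisfies
\[
\tilde u(\eps s)=S_{\eps s}v+\int_0^sS_{\eps(s-s')}\,g(\tilde u(\eps s'))a\,ds'+e_\eps(s),
\]
where $\sup_s\|e_\eps(s)\|\to0$ in probability by Lemma \ref{std} $(i)$. By
Gronwall's inequality in $\bX$, $\tilde u(\eps s)\to\exp(sga)v$ uniformly in
$s$, in probability.
\end{proof}

Below, $F=O(\tau^b)$ means that $\|F\|_q\le N_q\tau^b$ for each $q\ge2$,
uniformly in $j$, $t$ and $x$. By $\gamma$ we denote a positive number,
independent of $q$ and $\tau$, that may decrease from line to line. We set
$E_j=E(\,\cdot\,|\cF_{t_{j-1}})$, where $(\cF_t)$ is the filtration of all the
noises involved.

\begin{lemma}\label{imp}
Let $W^*$ be either $W$ or $0$, and let $Y$ be a regular noise. Let $u_\tau$
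be an adapted broken path that starts from $u_0$, solves \eqref{eq} with the
noise $W^*$ on each $[t_{j-1},t_j)$, and has the jump $J_j$ at $t_j$.

$(i)$ Suppose that $|J_j|\le N|\Delta_jY|$ and $E_jJ_j=O(\tau)$. Then, for
$t\in[t_{j-1},t_j)$,
\begin{equation}\label{reg}
\|u_\tau(t,x)-u_\tau(t_{j-1},x')\|_q\le N(\tau+|x-x'|^2)^\gamma,
\end{equation}
and, for every regular noise $Y'$,
\begin{equation}\label{freeze}
\int_{t_{j-1}}^{t_j}S_{t_j-s}\,g(u_\tau(s))\,dY'(s)
=g(u_\tau(t_{j-1}))\Delta_jY'+O(\tau^{1/2+\gamma}).
\end{equation}

$(ii)$ Suppose, in addition, that
\begin{equation}\label{cons}
J_j=g(u_\tau(t_{j-1}))\Delta_jY+O(\tau^{1/2+\gamma}),\qquad
E_jJ_j=O(\tau^{1+\gamma}).
\end{equation}
Then $\dist(u_\tau,\hat u)\to0$ in probability, where $\hat u$ solves
\eqref{eq} with the noise $W^*+Y$.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{mild}
u_\tau(t)=S_tu_0+\int_0^tS_{t-s}\big[f(u_\tau)\,ds+g(u_\tau)\,dW^*\big]
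+\sum_{t_i\le t}S_{t-t_i}J_i .
\end{equation}
Let $Q_i$ be $\cF_{t_i}$-measurable fields, and let $\nu_i$ be nonrandom
signed measures with total variations $|\nu_i|$. By Burkholder's inequality,
\begin{equation}\label{sum}
\Big\|\sum_i\int Q_i\,d\nu_i\Big\|_q\le
N\Big(\sum_i|\nu_i|^2\sup_x\|Q_i\|_q^2\Big)^{1/2}
+\sum_i|\nu_i|\sup_x\|E_iQ_i\|_q .
\end{equation}

$(i)$ By Lemma \ref{std}, only the sum in \eqref{mild} needs to be considered.
Put $\rho=\sqrt\tau+|x-x'|$. We apply \eqref{sum} to $Q_i=J_i=O(\sqrt\tau)$
and to the differences of the heat kernels, for which
\[
|\nu_i|\le N\min\{1,\rho(t_{j-1}-t_i)^{-1/2}\}.
\]
The result is at most $N\min\{1,\rho^{1/2}\}$, which proves \eqref{reg}. Next,
the difference of the two main terms in \eqref{freeze} is a stochastic
integral over $[t_{j-1},t_j]$. Its integrand is $O(\tau^\gamma)$ by
\eqref{reg} and the definition of a regular noise.

$(ii)$ Let $Q_j=J_j-\int_{t_{j-1}}^{t_j}S_{t_j-s}\,g(u_\tau)\,dY$. By
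\eqref{freeze} and \eqref{cons}, $Q_j=O(\tau^{1/2+\gamma})$ and
$E_jQ_j=O(\tau^{1+\gamma})$. Hence, by \eqref{sum}, $u_\tau$ satisfies the
mild equation of $\hat u$ up to an error $O(\tau^\gamma)$. By \eqref{bdg} and
Gronwall's inequality,
\begin{equation}\label{rate}
u_\tau-\hat u=O(\tau^\gamma).
\end{equation}

It remains to make this uniform. The integrals in \eqref{mild} are tight in
$\cV(T)$, and $\max_j\|J_j\|\le N\max_j\|\Delta_jY\|\to0$. Therefore, for
$j\ge1$ and $t\in[t_j,t_{j+1})\cap[0,T]$,
\[
u_\tau(t)-\hat u(t)=S_{t-t_{j-1}}(u_\tau-\hat u)(t_{j-1})+o(1)
\]
in $\bX$, uniformly in $j$ and $t$, in probability. On $[0,t_1)$ the
difference is $o(1)$ for the same reasons. For $\tau\le s\le2\tau$, H\"older's
inequality gives
\[
\|S_sF\|^q\le N\tau^{-d/2}\int|F(x)|^q\langle x\rangle^{-q}\,dx .
\]
So, by \eqref{rate}, for $q>d$ the $q$-th moment of the supremum of the first
term is at most $N\tau^{\gamma q-1-d/2}$. We take $q$ large.
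\end{proof}

Set $c_0=3^{-n}/(2\Lambda)$. For $r\in(0,1]$ and $y\in\bR^n$, let $C_r(y)$ be
the smallest closed convex set $C$ that contains $y$ and has the property
\begin{equation}\label{C}
y'\in C,\ \ |y'-y|<r,\ \ |a|\le c_0r\quad\Longrightarrow\quad y'+g(y')a\in C .
\end{equation}
The closed ball of radius $2r$ centered at $y$ has this property, so it
contains $C_r(y)$.

\begin{lemma}\label{key}
Let $v_0,v_1$ be bounded continuous functions such that
$v_1(x)\in C_r(v_0(x))$ for all $x$. Then, for the class $\cE_w$,
\[
v_0\mv v_1\quad\text{in}\quad
\cB=\{v\in\bX:\ |v^i(x)-v_0^i(x)|\le3r\ \text{ for all } i,x\}.
\]
\end{lemma}

\begin{proof}
Let $\cA$ be the set of all $v\in\cB$ such that $v_0\mv v$ in $\cB$. It is
closed, and it contains $v_0$ (take $\varphi=0$).

\textit{Step 1. If $v_k\in\cA$, $v\in\cB$ and $v_k\to v$ weakly$^*$ in
$L_\infty$, then $v\in\cA$.}
The solution of \eqref{det} started from $v_k$ differs from $S_sv_k$ by at
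most $\Lambda s$. The components of $S_s(v_k-v_0)$ are bounded by $3r$. So at
time $s$ this solution is within $\|S_sv_0-v_0\|+\Lambda s$ of $\cB$. For
fixed $s>0$ we have $S_sv_k\to S_sv$ in $\bX$. We choose $s$ small, then $k$
large, and concatenate as in Lemma \ref{chain}.

\textit{Step 2. A convex set of values.}
Fix $x_0$, put $y_0=v_0(x_0)$, and let $U$ be an open ball around $x_0$ on
which $|v_0-y_0|\le r$. Let $\cT$ be the set of continuous maps
$\Gamma:[0,1]\times\bR^n\to\bR^n$ such that $\Gamma(0,y)=y$ and
\[
\Gamma(\theta(\cdot),v(\cdot))\in\cA
\]
for all $v\in\cA$ and all continuous $\theta:\bR^d\to[0,1]$ with compact
support in $U$. This set contains the identity and is closed under composition
in $y$. Let $K$ be the closure of $\{\Gamma(1,y_0):\Gamma\in\cT\}$.

We claim that $K$ is convex. Take $\Gamma_1,\Gamma_2\in\cT$ and continuous
$1$-periodic functions $\rho_1,\rho_2:\bR\to[0,1]$ with $\rho_1\rho_2=0$. The
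functions
\[
\Gamma_2\big(\theta(x)\rho_2(kx^1),\Gamma_1(\theta(x)\rho_1(kx^1),v(x))\big)
\]
belong to $\cA$. As $k\to\infty$, they converge weakly$^*$ to
$\Gamma(\theta(x),v(x))$, where
\[
\Gamma(\vartheta,y)=\int_0^1\Gamma_2\big(\vartheta\rho_2(s),
\Gamma_1(\vartheta\rho_1(s),y)\big)\,ds .
\]
By Step 1, $\Gamma\in\cT$. When $\rho_1$ and $\rho_2$ approximate the
indicators of the two halves of the period, $\Gamma(1,y_0)$ approximates the
midpoint of $\Gamma_1(1,y_0)$ and $\Gamma_2(1,y_0)$. This proves the claim.

\textit{Step 3. $K$ is invariant under a diffusion.}
Let
\[
\chi(y)=\min\{1,(2-|y-y_0|/r)_+\},\qquad\tilde g=\chi g .
\]
The Lipschitz constant of $\tilde g$ is at most $2\Lambda/r$. Let
$X_s(\vartheta,y)$ be the solution of
\[
dX=\vartheta\,\tilde g(X)\,dw,\quad X_0=y .
\]
It has a version that is continuous in $(s,\vartheta,y)$; see
\cite[Chapter 4]{K}. This flow preserves the closed ball of radius $2r$
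centered at $y_0$ and fixes the points outside it. Hence, if $v\in\cB$ and
$\theta$ is supported in $U$, then $X_s(\theta(\cdot),v(\cdot))\in\cB$.

Fix $s_0>0$, and let $\Gamma$ belong to the support of the law of $X_{s_0}$ in
the uniform topology. We show that $\Gamma\in\cT$. Take $v\in\cA$ and
$\theta$. Since $\cA$ is closed, we may assume that $\theta$ is Lipschitz.
Equation \eqref{det} takes $v$, in an arbitrarily short time, to a bounded
Lipschitz function $v'$ arbitrarily close to $v$ in $\bX$. Then
$\Gamma(\theta,v')$ is close to $\Gamma(\theta,v)$, and $X_s(\theta,v')$ stays
within $\|v'-v\|$ of $\cB$.

Starting from $v'$, we run \eqref{fd} with
$\varphi=\eps^{-1/2}\theta(x)\chi(y)$ for the time $\eps s_0$. In the time
scale $s=t/\eps$ the solution has the same law as the solution of
\[
v_\eps(s)=S_{\eps s}v'+\int_0^sS_{\eps(s-s')}
\big[\eps f(v_\eps)\,ds'+\theta\tilde g(v_\eps)\,dw(s')\big].
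\]
The Burkholder-Davis-Gundy and Gronwall inequalities, applied first to spatial
shifts, give
\[
\|v_\eps(s,x)-v_\eps(s',x')\|_q\le N(|x-x'|+|s-s'|^{1/2})
\]
with $N$ independent of $\eps\le1$. Consequently, removing the operators
$S_{\eps(\cdot)}$ and the drift from the equation produces an error of order
$\sqrt\eps$ in $L_q(\Omega)$. By Gronwall's inequality and tightness,
$v_\eps\to X_\cdot(\theta,v')$ in $C([0,s_0],\bX)$ in probability. With
positive probability $X_{s_0}$ is as close to $\Gamma$ as we wish. Hence
$\Gamma(\theta,v)\in\cA$, that is, $\Gamma\in\cT$.

We have shown that $X_{s_0}\in\cT$ a.s. By composition and continuity,
$X_{s_0}(1,y)\in K$ a.s.\ for all $y\in K$ and $s_0>0$.

\textit{Step 4.}
By Lemma \ref{cvx}, $y+\tilde g(y)a\in K$ for all $y\in K$ and $|a|\le c_0r$.
Since $\tilde g(y)=g(y)$ for $|y-y_0|<r$, we get $C_r(y_0)\subset K$. In
particular, $v_1(x_0)\in K$.

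Fix $\eta>0$. By the above, each $x_0$ has a neighborhood contained in $U$,
and a map $\Gamma\in\cT$, such that $|\Gamma(1,v_0(x))-v_1(x)|\le\eta$ in this
neighborhood. Choose finitely many disjoint open sets $U_i$, each contained in
one such neighborhood, that cover $\{|x|\le1/\eta\}$ up to a null set. Choose
$\theta_i$ with compact support in $U_i$ and equal to $1$ on $U_i$ outside a
set of total measure at most $\eta$. We apply the corresponding maps to $v_0$
one after another. The result belongs to $\cA$, and it converges to $v_1$
boundedly and locally in measure as $\eta\to0$. By Step 1, $v_1\in\cA$.
\end{proof}

\section{Proof of the main results}

\textit{Proof of Theorem \ref{swap}.}
We apply Lemma \ref{imp} with $W^*=W$ and $Y=W_2-W_1$. Fix $j$ and $x$, and
put
\[
Z=\Delta_jW_1(x),\quad Z'=\Delta_jW_2(x),\quad
y(\vartheta)=\exp(\vartheta g(Z'-Z))\,u_\tau(t_j-,x).
\]
Then
\begin{equation}\label{J}
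J_j(x)=\int_0^1g(y(\vartheta))\,d\vartheta\;(Z'-Z),
\end{equation}
so that $|J_j|\le\Lambda|\Delta_jY|$.

\textit{Step 1.}
Let $\bar u$ solve \eqref{eq} on $[t_{j-1},t_j]$ with the noise $W_0$ alone,
starting from $u_\tau(t_{j-1})$. Put $\bar y=\bar u(t_j,x)$. This vector is
measurable with respect to $\mathcal G=\cF_{t_{j-1}}\vee\sigma(W_0)$. By
L\'evy's theorem, $W_2(\cdot,x)$ is a Wiener process with covariance $MI$.
Therefore, given $\mathcal G$, the vectors $Z$ and $Z'$ are independent and
have the same law $N(0,M\tau I)$.

The integral of $g(u_\tau)$ against $W_1$ over one step is $O(\sqrt\tau)$. By
\eqref{bdg} and Gronwall's inequality, $u_\tau-\bar u=O(\sqrt\tau)$ on
$[t_{j-1},t_j)$. Substituting this back into the equation for $u_\tau-\bar u$,
we obtain
\begin{equation}\label{low}
u_\tau(t_j-)=\bar u(t_j)+\int_{t_{j-1}}^{t_j}S_{t_j-s}\,g(u_\tau)\,dW_1
+O(\tau^{(1+\gamma_0)/2}).
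\end{equation}
In particular, $y(\vartheta)=\bar y+O(\sqrt\tau)$ uniformly in $\vartheta$,
and
\begin{equation}\label{crude}
J_j(x)=g(\bar y)(Z'-Z)+O(\tau).
\end{equation}
Hence $E_jJ_j=O(\tau)$, and \eqref{reg} and \eqref{freeze} are available.

\textit{Step 2.}
By \eqref{reg}, $\bar y=u_\tau(t_{j-1},x)+O(\tau^\gamma)$. Together with
\eqref{crude}, this gives the first relation in \eqref{cons}. By \eqref{low}
and \eqref{freeze},
\[
y(0)=\bar y+g(\bar y)Z+O(\tau^{1/2+\gamma}).
\]
Also $y(\vartheta)=y(0)+\vartheta g(\bar y)(Z'-Z)+O(\tau)$. Since $g$ is
Lipschitz, \eqref{J} becomes
\[
J_j(x)=\int_0^1g\Big(\bar y+g(\bar y)\big[(1-\vartheta)Z+\vartheta Z'\big]\Big)
\,d\vartheta\;(Z'-Z)+O(\tau^{1+\gamma}).
\]
The integral does not change when $Z$ and $Z'$ are interchanged, as the
substitution $\vartheta\to1-\vartheta$ shows. The factor $Z'-Z$ changes sign.
So the first term has zero conditional expectation given $\mathcal G$. This is
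the second relation in \eqref{cons}. By Lemma \ref{imp},
$\dist(u_\tau,\hat u)\to0$ in probability.

\textit{Step 3.}
Given $\cF_{t_{j-1}}$, the $j$-th piece of $u_\tau$ has the law of the
solution of \eqref{eq} started from $u_\tau(t_{j-1})$. Hence it is a.s.\
admissible for $\cE_W$. By Lemmas \ref{flow} and \ref{chain}, a.s.
\[
\dist(u_\tau,\cS)\le2\Lambda\max_j\|\Delta_jY\|.
\]
The right-hand side tends to $0$, and $\cS$ is closed. Thus $\hat u\in\cS$
a.s. \qed

\medskip
\textit{Proof of Theorem \ref{main}.}
For $\ell>0$, we write $W=W_0+W_1$, where the spectral measures of $W_1$ and
$W_0$ are the restrictions of $\mu$ to $\{|\xi|\le\ell\}$ and to its
complement. For any bounded predictable $F$, It\^o's isometry in Fourier
variables and dominated convergence give, at each $(t,x)$,
\begin{equation}\label{tail}
\Big\|\int_0^tS_{t-s}F(s)\,dW_0\Big\|_2\to0\quad\text{as }\ell\to\infty .
\end{equation}

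\textit{Step 1. The solution $v$ of any equation \eqref{fd} with $v(0)=u_0$
belongs to $\cS$ a.s.}
Take $w$ independent of $W$, and set $\alpha(t,x)=\varphi(t,x,v(t,x))$. By
$(A3)$, for all large $\ell$ we have
\[
M=\mu(\{|\xi|\le\ell\})\ge1+\sup\varphi^2 .
\]
Put $\beta=(M-\alpha^2)^{1/2}$, take two more independent $m$-dimensional
Wiener processes $w',w''$, and define
\[
dW_2=\alpha\,dw+\beta\cos(\lambda x^1)\,dw'+\beta\sin(\lambda x^1)\,dw'' .
\]
Since $v$ is H\"older continuous in $L_q(\Omega)$, this is a regular noise,
and $\Psi\Psi^*=MI$. By Theorem \ref{swap}, the solution
$\hat u_{\ell,\lambda}$ driven by $W_0+W_2$ belongs to $\cS$ a.s.

Let $u_\ell$ be the solution driven by $W_0+\int\alpha\,dw$. It satisfies the
equation of $\hat u_{\ell,\lambda}$ up to the error
\[
\int_0^tS_{t-s}\Big[g(u_\ell)\beta\big(\cos(\lambda x^1)\,dw'
+\sin(\lambda x^1)\,dw''\big)\Big].
\]
By It\^o's isometry, the Riemann-Lebesgue lemma and dominated convergence, this
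error tends to $0$ in $L_2(\Omega)$ at each point as $\lambda\to\infty$. By
Lemma \ref{std} $(ii)$, $\hat u_{\ell,\lambda}\to u_\ell$, so $u_\ell\in\cS$
a.s. Finally, the same lemma and \eqref{tail} with $F=g(v)$ give $u_\ell\to v$
as $\ell\to\infty$. This proves the claim.

\textit{Step 2.}
By Step 1, every path on $[0,T]$ that starts from $u_0$ and is admissible for
$\cE_w$ belongs to $\cS$. The solutions of \eqref{det} are admissible for
$\cE_w$. Let $\psi$ be a broken path that starts from $u_0$ and solves
\eqref{det} between its jumps. Lemmas \ref{key} and \ref{chain} show that
\begin{equation}\label{near}
\psi(t_j,x)\in C_r(\psi(t_j-,x))\ \text{ for all }j,x
\quad\Longrightarrow\quad\dist(\psi,\cS)\le6\sqrt n\,r .
\end{equation}
By \eqref{C}, this applies to every $\psi\in\fR_\delta$ with $\delta\le c_0$
and $r=\delta/c_0$. We obtain the last assertion of the theorem. It follows
that $\cS$ contains every $z\in\cV(T)$ with $\dist(z,\fR_\delta)\to0$.

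\textit{Step 3. The reverse inclusion.}
Fix $\delta\in(0,1]$ and $\ell$. Let $\varkappa(a)=a\min\{1,\delta/|a|\}$, and
let $u_\tau\in\fR_\delta$ be the random path with the impulses
$a_j=\varkappa(\Delta_jW_1)$ at the times $t_j$. Thus
\[
J_j=g(u_\tau(t_j-))\,\varkappa(\Delta_jW_1).
\]
The first factor is $\cF_{t_{j-1}}$-measurable and $\varkappa$ is odd, so
$E_jJ_j=0$. Also $\varkappa(\Delta_jW_1)=\Delta_jW_1+O(\tau)$. By \eqref{reg},
all the hypotheses of Lemma \ref{imp} hold with $W^*=0$ and $Y=W_1$. Hence
$u_\tau$ converges to the solution driven by $W_1$. By \eqref{tail} and Lemma
\ref{std} $(ii)$, that solution converges to $u$ as $\ell\to\infty$.

Therefore $\dist(u,\fR_\delta)=0$ a.s. The set of all $z\in\cV(T)$ with
$\dist(z,\fR_\delta)=0$ is closed, so it contains $\cS$. \qed

\medskip
In the remaining proofs we use the following standard fact. Let $F(t,x,y)$ be
bounded, Lipschitz in $y$, continuous in $x$ and piecewise continuous in $t$.
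Consider the broken paths that start from $u_0$, solve \eqref{det} between the
times $t_j$, and jump by $\tau F(t_j,x,\psi(t_j-,x))$. As $\tau\to0$, they
converge in the metric $\dist$ to the solution of
$\partial_tz=Lz+f(z)+F(t,x,z)$. This follows from the mild formulation and
Gronwall's inequality in $\bX$. We call these paths the splitting scheme.

\medskip
\textit{Proof of Theorem \ref{smooth}.}

\textit{Step 1. $\cS$ is contained in the closure of $\fR$.}
For $a\in\bR^m$, the field $V_a=ga-\frac12D_{ga}(ga)$ belongs to $\fg$, and
\[
|\exp(V_a)y-y-g(y)a|\le N|a|^3\quad\text{for } |a|\le1 .
\]
In Step 3 of the previous proof, replace the impulse $y\mapsto y+g(y)a_j$ by
$\exp(V_{a_j})$. This changes $J_j$ by $O(\tau^{3/2})$, so the new paths still
approximate $u$. Each new jump is obtained in the limit from \eqref{ctrl} by
concentrating the control on a short time interval, as in Lemma \ref{flow}.
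Hence these paths are within $N\delta$ of $\fR$. Since $\delta$ is arbitrary,
$\dist(u,\fR)=0$ a.s.

\textit{Step 2. $\fR\subset\cS$.}
Fix $r\in(0,1]$. Call a field $V\in C_b^\infty$ \emph{tangent} if there is
$\eps>0$ such that
\[
y'\pm\eps V(y')\in C_r(y)\quad\text{whenever }
y\in\bR^n,\ y'\in C_r(y),\ |y'-y|<\eps .
\]
The fields $g^k$ are tangent. By convexity, the tangent fields form a linear
space.

Let $U$ and $V$ be tangent with the same $\eps$. Let $s>0$ be small, and let
$y'\in C_r(y)$, $|y'-y|<\eps/2$. Put $y''=y'+sU(y')$. The set $C_r(y)$
contains $y''\pm\eps V(y'')$ and $y'-sU(y')$. Hence it contains the midpoints
$y'\pm\frac\eps2V(y'')$. Thus $V(\cdot+sU)$ is tangent, and $D_UV$ is a limit
of tangent fields in $C_b^\infty$. So the closure of the space of tangent
fields in $C_b^\infty$ is stable under $(U,V)\mapsto D_UV$, and it contains
$\fg$.

Let $z$ solve \eqref{ctrl}. Changing $z$ arbitrarily little, we may replace
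the $V_i$ by tangent fields. For small $\tau$, the splitting scheme then
satisfies the hypothesis of \eqref{near}. Therefore
$\dist(z,\cS)\le6\sqrt n\,r$, and $r$ is arbitrary. \qed

\medskip
\textit{Proof of Corollary \ref{full}.}
Fix $r\in(0,1]$ and $y$. Let $C'$ be the smallest face of $C_r(y)$ containing
$y$. Take $y'\in C'$ with $|y'-y|<r$, and $|a|\le c_0r$. Both points
$y'\pm g(y')a$ lie in $C_r(y)$, and so they lie in $C'$. Thus $C'$ has the
property \eqref{C}, and $C'=C_r(y)$. This means that $y$ is in the relative
interior of $C_r(y)$. Let $y+H$ be the affine hull of $C_r(y)$. By \eqref{C},
the range of $g(y')$ lies in $H$ for all $y'\in y+H$ close to $y$. By
assumption, $H=\bR^n$, so $y$ is an interior point of $C_r(y)$.

The points obtained from $y$ by finitely many steps \eqref{C} and convex
combinations are dense in $C_r(y)$. We choose $n+1$ of them whose convex hull
contains $y$ in its interior. The same operations can be applied to any
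starting point near $y$, and their results depend continuously on it. By
compactness, for every bounded set there is $\eps>0$ such that $C_r(y)$
contains the ball of radius $\eps$ around $y$ for all $y$ in this set.

The paths $z=S_tu_0+\zeta$ with $\zeta\in C_0^\infty((0,T]\times\bR^d)$ are
dense in $\{z\in\cV(T):z(0)=u_0\}$. Each of them solves
$\partial_tz=Lz+f(z)+h$ with a bounded continuous $h$. The corresponding
splitting scheme is uniformly bounded and has jumps of size at most
$\tau\sup|h|$. For small $\tau$, \eqref{near} applies. Hence
$\dist(z,\cS)\le6\sqrt n\,r$ for all $r$. \qed

\medskip
\textit{Proof of Corollary \ref{inv}.}
Assume $(ii)$. The semigroup $S_t$ and the flow of $f$ preserve $K$-valued
functions. By Trotter's formula, so does \eqref{det}. By Lemma \ref{cvx}, so
do the impulses with $\delta\le3^{-n}/\Lambda$. Now $(i)$ follows from Theorem
\ref{main}.

Assume $(i)$, and take $u_0\equiv y\in K$. All the paths in $\cS$ are
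$K$-valued, and they include the solution of $\dot y=f(y)$. By Lemma \ref{key}
and Step 1 of the proof of Theorem \ref{main}, for $|a|\le c_0$ the constant
functions $y\pm g(y)a$ are limits of values of paths in $\cS$. Hence
$y\pm g(y)a\in K$, so $g(y)a$ is parallel to the smallest face containing $y$.
\qed

\section{Appendix}

\begin{lemma}\label{cvx}
Let $\sigma:\bR^n\to\bR^{n\times m}$ be bounded and Lipschitz with constant
$\Lambda'$, and let $K\subset\bR^n$ be closed and convex. Each of the
following assertions implies the next one.

$(a)$ Every solution of $dX=\sigma(X)\,dw$ started in $K$ stays in $K$ a.s.

$(b)$ $\sigma$ is tangent to the faces of $K$.

$(c)$ $y+\sigma(y)a\in K$ for all $y\in K$ and $|a|\le3^{-n}/\Lambda'$.
\end{lemma}

\begin{proof}
$(a)\Rightarrow(b)$. Let $X_0=y$, and let $F$ be a face containing $y$. We
have $EX_s=y$. The mean of a distribution lies in the relative interior of the
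closed convex hull of its support. Hence this hull is contained in $F$ (see
\cite[Theorem 18.1]{R}), and $X$ stays in $F$. If $\xi$ is orthogonal to the
affine hull of $F$, then $\xi\cdot X$ is constant. Its quadratic variation
vanishes, so $\xi^*\sigma(y)=0$.

$(b)\Rightarrow(c)$. We prove by induction on $k$ that $y+\sigma(y)a\in F$
whenever $F$ is a face of dimension $k$, $y\in F$ and $|a|\le3^{-k}/\Lambda'$.
If $F$ is an affine subspace, and in particular if $k=0$, this follows from
$(b)$. If $y$ is in the relative boundary of $F$, it lies in a face of smaller
dimension, and the induction hypothesis applies.

In the remaining case, let $y^*$ be a point of the relative boundary of $F$
nearest to $y$, and put $\rho=|y-y^*|$. We write
\begin{align*}
y+\sigma(y)a&=\tfrac13\big[y^*+3\sigma(y^*)a\big]\\
&\quad+\tfrac23\big[y+\tfrac12(y-y^*)+\tfrac32(\sigma(y)-\sigma(y^*))a\big].
\end{align*}
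The first bracket is in $F$ by the induction hypothesis. By $(b)$, the second
one lies in the affine hull of $F$. Its distance from $y$ is at most
$\frac12\rho+\frac32\,3^{-k}\rho\le\rho$, so it also belongs to $F$. By
convexity, $y+\sigma(y)a\in F$.
\end{proof}

\end{document}
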